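\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}

\title{On the Occurrence of Time-Periodic Bifurcation\\ for Two Spheres Falling in a Navier--Stokes Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
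\maketitle

\begin{abstract}
We prove, with no spectral hypothesis, that the free fall of homogeneous spheres in an unbounded Navier--Stokes liquid can undergo a Hopf bifurcation. Two spheres with suitably close radii and Stokes speeds can fall steadily as a pair. As the Galilei number $\lambda$ increases, the line of their centers tilts. At a value $\lambda_{\sf c}$, where this line makes an angle close to $\arccos(1/\sqrt3)$ with the vertical, two simple conjugate eigenvalues cross the imaginary axis transversally. A branch of time-periodic strong solutions starts there, and we follow it to large amplitude, down to any preassigned fraction of $\lambda_{\sf c}$. The solid-to-liquid density ratio may be any positive number other than 1. The critical Galilei number, distance and period are computed to leading order.
\end{abstract}

\noindent{\bf Keywords.} Navier--Stokes Equations; Hopf Bifurcation; Sedimentation; Interacting Spheres.

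\medskip\noindent{\bf AMS Subject Classification.} 35Q30, 35B32, 76D05, 76T20.

\section*{Introduction}
Bodies that settle in a viscous liquid often fail to do so steadily. The path of a single sphere begins to oscillate when the Galilei number exceeds a critical value \cite{JDB}. Pairs of particles oscillate at much smaller Reynolds numbers, as simulations of two disks in a channel show \cite{AD,VGEA}. These transitions are interpreted as Hopf bifurcations of the coupled liquid--solid system.

In an unbounded liquid this interpretation is hard to justify, because the essential spectrum of the linearization reaches the origin. Galdi \cite{GaBif,GaArma} removed this obstacle by placing the time average and the oscillatory part of the flow in different function spaces. In \cite{Ga}, which is our starting point, he obtained in this way a bifurcation theorem for a falling sphere. Spring-mounted bodies are treated in \cite{BGG}. All these theorems are criteria: they \emph{assume} that a simple eigenvalue crosses the imaginary axis. To our knowledge, the assumption has not been verified in the literature for any falling body.

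The aim of this paper is to prove that the bifurcation does occur, for two homogeneous spheres. Let their radii be in the ratio $(1+\eta):(1-\eta)$ and their Stokes speeds in the ratio $(1+\delta\eta):(1-\delta\eta)$, where $\delta>0$ is small and $\eta>0$ is small depending on $\delta$. We show that the spheres can fall steadily as a pair, and that this motion undergoes a Hopf bifurcation at a Galilei number $\lambda_{\sf c}$ with
\[
\lambda_{\sf c}^2\approx6\sqrt3\,\delta\eta .
\]
At this value the larger sphere leads, the centers are about $3/(2\delta)$ radii apart, and the line through them makes an angle of about $54.7^\circ$ with the vertical. The bifurcating branch is controlled far from its origin. Given $\gamma\in(0,1)$, and for $\delta,\eta$ small enough, it contains a time-periodic fall for every $\lambda\in[\gamma\lambda_{\sf c},\lambda_{\sf c})$. See Theorem \ref{main}.

Periodic sedimentation is well known when inertia is neglected. It occurs for clusters of equal spheres \cite{Ho,CLLS} and, closest to our situation, for two unequal spheres \cite{WS}. Those orbits come in continuous families which owe their existence to the reversibility of Stokes flow, and inertia destroys reversibility. Inertial corrections have been computed by formal expansions \cite{Os,Br,VC,KI}, and in \cite{CM} their competition with a small difference in size is shown to tilt a rigid dumbbell. The leading (Oseen) correction cannot decide our question, because it preserves volume in the space of relative positions. The decision is made by the next term, which involves the Navier--Stokes nonlinearity. We find that its divergence is a positive multiple of $3\mu^2-1$, where $\mu$ is the cosine of the angle between the line of centers and the vertical. The remaining work is to reduce the full equations, in a moving unbounded domain, to a small perturbation of the resulting planar system.

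The result has limits that should be stated. It does not verify the hypotheses of \cite{Ga} for one sphere, whose instability comes from the wake at moderately large Reynolds number. We work in the class of motions symmetric about a vertical plane, and our stability statements are spectral ones within that class. We do not claim that the periodic falls are stable.

The paper is organized as follows. Section 1 formulates the problem. Section 2 contains a persistence theorem for planar Hopf branches, and Section 3 the functional setting. In Section 4 we compute the field that governs the relative drift of the spheres, and in Section 5 we study its closed orbits. Section 6 reduces the time-periodic problem to a perturbation of this field, and Section 7 does the same for the eigenvalue problem. The main result is proved in Section 8, where we also show that the pair as a whole oscillates sideways.

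\section{Formulation of the Problem}
Two homogeneous spheres of radii ${\sf a}(1\pm\eta)$ move under gravity, of magnitude ${\sf g}$, in a liquid of kinematic viscosity $\nu$ that fills the rest of space and is at rest at infinity. We write the ratios of their densities to that of the liquid as
\begin{equation}\label{dens}
\rho_\pm=1+(\rho-1)\frac{1\pm\delta\eta}{(1\pm\eta)^2},\qquad \rho>0,\quad\rho\ne1 .
\end{equation}
Their Stokes speeds are then ${\sf U}(1\pm\delta\eta)$, with ${\sf U}=\frac29|\rho-1|{\sf g}{\sf a}^2/\nu$. We take ${\sf a}$ and ${\sf U}$ as units and let $e=e_1$ be the direction of the net weight, downward if $\rho>1$ and upward if $\rho<1$. The Galilei and Reynolds numbers are
\[
\lambda=\sqrt{|\rho-1|\,{\sf g}\,{\sf a}^3}\,/\nu,\qquad \eps={\sf U}{\sf a}/\nu=\tfrac29\lambda^2 .
\]
We put the origin at the midpoint of the centers. The spheres occupy the balls $B_\pm$ with centers $\pm r/2$ and radii $a_\pm=1\pm\eta$, and $\Omega(t)$ is their exterior. Let $\tau_\pm,\omega_\pm$ be their translational and angular velocities, and $u,p$ the velocity and reduced pressure of the liquid. Then
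\begin{equation}\label{NS}
\begin{gathered}
\eps\big(\partial_tu+(u-V)\cdot\nabla u\big)=\Delta u-\nabla p,\quad \Div u=0\quad\text{in }\Omega(t),\\
u=\tau_\pm+\omega_\pm\times(x\mp r/2)\ \text{ on }\partial B_\pm,\qquad u\to0\ \text{ as }|x|\to\infty,\\
\eps M_\pm\dot\tau_\pm+\int_{\partial B_\pm}\mathbb T\,{\sf n}=F_\pm e,\qquad
\eps I_\pm\dot\omega_\pm+\int_{\partial B_\pm}(x\mp r/2)\times\mathbb T\,{\sf n}=0,\\
\dot r=\tau_+-\tau_-,\qquad V=\tfrac12(\tau_++\tau_-).
\end{gathered}
\end{equation}
Here $\mathbb T=2\mathbb Du-pI$, $\mathbb D$ is the symmetric gradient, ${\sf n}$ is the outer normal of $\Omega$, and
\[
M_\pm=\tfrac{4\pi}3\rho_\pm a_\pm^3,\qquad I_\pm=\tfrac25M_\pm a_\pm^2,\qquad F_\pm=6\pi(1\pm\eta)(1\pm\delta\eta).
\]
A solution is \emph{strong} if $|r|>2$ and, locally in time, $\tau_\pm,\omega_\pm\in H^1$, $u\in L^\infty(L^6)$, $\nabla u\in L^\infty(L^2)$, and $\partial_tu,\nabla^2u,\nabla p$ are square integrable over the region of flow. A \emph{steady} or \emph{periodic fall} is a strong solution that is constant or periodic in $t$. We consider solutions invariant under the reflection $x_3\mapsto-x_3$, so that $r$ and $\tau_\pm$ lie in $\R^2=\operatorname{span}(e_1,e_2)$. The bifurcation parameter will be
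\[
\kappa=\eps/\eta .
\]

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $(f,g)=\int_{\R^3}f\cdot g$. The homogeneous Sobolev space with norm $\||\xi|^s\hat f\|_2$ is $\dot H^s$, and $E^*$ is the dual of $E$. For $2\pi$-periodic functions, $H^s(E)$ is the Sobolev space with values in $E$, $\bar w$ is the mean of $w$, $\tilde w=w-\bar w$, and $w'$ is the derivative. We abbreviate $H^s(\R^2)$, the space of plane loops, by $H^s_\sharp$.

\section{A Persistence Theorem for Hopf Branches}
Let $J$ be a compact interval and $X(r,\kappa)$, $\kappa\in J$, a smooth family of plane vector fields. We consider the equation
\begin{equation}\label{loop}
\mathcal G_\eta(r,\zeta,\kappa):=\zeta r'-X(r,\kappa)-\mathcal R_\eta(r,\zeta,\kappa)=0\quad\text{in }H^{1/2}_\sharp
\end{equation}
for a loop $r\in H^{3/2}_\sharp$ and a frequency $\zeta>0$. We put $\mathcal R_0=0$ and assume the following.
\begin{itemize}
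\item[(H1)] $X(\cdot,\kappa)$ has a zero $r_0(\kappa)$, smooth in $\kappa$, with eigenvalues $\sigma_0(\kappa)$ and $\overline{\sigma_0(\kappa)}$, where $\Im\sigma_0>0$.
\item[(H2)] There is a smooth $d(A,\kappa)\neq0$ such that the arc $A\mapsto r_0(\kappa)+A\,d(A,\kappa)$ is transversal to $X$ for $A>0$. For $0<A\le A_1$, the orbit from the point with parameter $A$ returns to the arc after one turn, at time $2\pi/\zeta_0(A,\kappa)$ and parameter $A+A\cM(A,\kappa)$.
\end{itemize}
The substitution $r=r_0+Ay$ turns $X$ into a field $\tilde X(y,\kappa,A)$ that is smooth up to $A=0$, where it is linear. By (H1), $\tilde X(d,\kappa,A)$ and $\partial_A(Ad)$ are independent also at $A=0$. Hence $\zeta_0$ and $\cM$ extend smoothly to $A=0$, and
\begin{equation}\label{M0}
1+\cM(0,\kappa)=\exp(2\pi\,\Re\sigma_0/\Im\sigma_0).
\end{equation}
\begin{itemize}
\item[(H3)] There is a smooth $\kappa_0:[0,A_1]\to\operatorname{int}J$ such that $\cM=0$ and $\partial_\kappa\cM\ne0$ on its graph.
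\item[(H4)] $\mathcal R_\eta$ is smooth on a fixed neighborhood of the equilibria in (H1) and of the closed orbits in (H3), for $\kappa\in J$ and $\zeta$ in a fixed interval whose interior contains their frequencies. Each of its derivatives of order $\ge0$ tends to zero uniformly as $\eta\to0$. On constant loops it is a constant independent of $\zeta$.
\end{itemize}

\begin{theorem}\label{persist}
For small $\eta$, \eqref{loop} has a smooth curve of constant solutions $r_\eta(\kappa)$, $\kappa\in J$, which tends to $r_0$ with all derivatives. Moreover, there is a smooth family $(y,\zeta,\kappa)(A)\in H^{3/2}_\sharp\times\R_+\times J$, $0\le A\le A_1$, such that $r=r_\eta(\kappa)+Ay$ solves \eqref{loop}. For $A=0$ the loop $y$ solves the equation linearized at $r_\eta(\kappa)$. As $\eta\to0$, the family converges uniformly to the one given by the closed orbits in {\rm(H3)}.
\end{theorem}

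\begin{proof}
The first claim is the implicit function theorem in $\R^2$. For the second we look for zeros of
\[
\mathcal F_\eta(y,\zeta,\kappa;A)=\Big(\int_0^1D_r\mathcal G_\eta\big(r_\eta(\kappa)+tAy,\zeta,\kappa\big)y\,dt,\ \ y(0)-d(A,\kappa)\Big).
\]
The first component of $\mathcal F_0$ is $\zeta y'-\tilde X(y,\kappa,A)$, so (H3) provides a compact arc of zeros of $\mathcal F_0$. Along it, the derivative with respect to $(y,\zeta,\kappa)$ is Fredholm of index $0$. Its kernel is isomorphic to that of the Jacobian of the map $(\zeta,\kappa)\mapsto y(2\pi)-y(0)$, where $\zeta y'=\tilde X$ and $y(0)=d$. The derivative of this map in $\zeta$ is a nonzero multiple of $\tilde X(d,\kappa,A)$. Its derivative along the curve $\zeta=\zeta_0(A,\kappa)$ is $\partial_\kappa\cM\,\partial_A(Ad)$. These vectors are independent, so the derivative of $\mathcal F_0$ is invertible, uniformly in $A$. Since $\mathcal F_\eta\to\mathcal F_0$ with all derivatives near the arc, the implicit function theorem concludes the proof.
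\end{proof}

\section{Function Spaces and Weak Formulation}
Let $\mathcal D$ be the space of solenoidal fields in $L^6(\R^3)$ with gradient in $L^2$, normed by $\|\nabla\cdot\|_2$. Let $\cV(r,\eta)$ be the subspace of fields that are rigid motions in $B_\pm$. For such a field we set
\[
\tau_\pm(u)=u(\pm r/2),\qquad \ell(u)=\tau_+(u)-\tau_-(u),\qquad V(u)=\tfrac12\big(\tau_+(u)+\tau_-(u)\big).
\]
Put $\varrho=\rho_\pm$ in $B_\pm$ and $\varrho=1$ elsewhere. If $u$ is extended by the rigid motions, \eqref{NS} is equivalent, as usual \cite{Gah}, to $\dot r=\ell(u)$ together with
\begin{equation}\label{weak}
(\nabla u,\nabla\varphi)+\eps\big(\varrho[\partial_tu+(u-V(u))\cdot\nabla u],\varphi\big)=\sum_\pm F_\pm\,e\cdot\tau_\pm(\varphi),\qquad\varphi\in\cV(r(t),\eta)\cap L^2 .
\end{equation}
Let $u^0\in\cV(r,\eta)$ solve \eqref{weak} with $\eps=0$. For a vector $g$, let $\varphi^g\in\cV(r,\eta)$ solve
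\[
(\nabla\varphi^g,\nabla\psi)=g\cdot\ell(\psi),\qquad\psi\in\cV(r,\eta).
\]
This is the Stokes flow due to the opposite forces $\pm g$, so it decays like $|x|^{-2}$. For $\eta=0$ the field $u^0$ is even in $x$. Hence $\ell(u^0)=0$, and $V_0(r):=V(u^0)$ satisfies $12\pi V_0\cdot e=\|\nabla u^0\|_2^2>0$. We define the \emph{drift field} $X=X_0+\kappa X_1$ by
\begin{equation}\label{drift}
X_0(r)=\partial_\eta\,\ell(u^0)\big|_{\eta=0},\qquad g\cdot X_1(r)=\big((V_0-u^0)\cdot\nabla u^0,\varphi^g\big)\big|_{\eta=0}.
\end{equation}
The second formula is an instance of the reciprocal theorem, as used in the theory of inertial migration \cite{CB}. In each ball, $(u^0-V_0)\cdot\nabla u^0$ is a centripetal acceleration, which is orthogonal to rigid motions. So inserting $\varrho$ in \eqref{drift} does not change $X_1$. These definitions make sense for $r\in\R^3$ and give a field $X$ that is axisymmetric without swirl. Except in Section 4, we take $r,g\in\R^2$ and all fields symmetric under $x_3\mapsto-x_3$.

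We now pass to a fixed domain, by a change of variables of the type introduced in \cite{IW}. Let $K\subset\{r_2>0,\ |r|>4\}$ be a compact rectangle in polar coordinates. Fix $r_{\rm ref}\in K$ and put $\cV=\cV(r_{\rm ref},0)$. Let $Q_\theta$ be the rotation about $e_3$ by the angle $\theta$. For $q=(r,\theta,\eta)$, with $r\in K$, $|\theta|\le3$ and $\eta$ small, choose diffeomorphisms $\chi_q$ of $\R^3$ that are smooth in $q$ and commute with the reflection. We require that $\chi_q$ maps the reference balls onto $B_\pm$ by translations and dilations, and equals $Q_\theta$ outside a fixed ball $\cB$. It suffices to compose the flow of a compactly supported field that moves the balls with a twist about $e_3$ far from them. The Piola transform
\[
(T_qv)\circ\chi_q=(\det\nabla\chi_q)^{-1}\nabla\chi_q\,v
\]
maps $\cV$ isomorphically onto $\cV(r,\eta)$. The angle $\theta$ is constant in time. It will serve to align the mean velocity of the pair, whose direction is unknown, with $e_1$.

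Put $u=T_qv$, $v^0_q=T_q^{-1}u^0$, $\varphi^g_q=T_q^{-1}\varphi^g$, $\ell_q=\ell\circ T_q$ and $W_q=Q_{-\theta}V\circ T_q$. Then \eqref{weak} becomes
\begin{equation}\label{pull}
\fa_q(v-v_q^0,\varphi)+\eps\big[\fm_q(\partial_tv,\varphi)+\fn_q(\dot r,v,\varphi)+\fd_q(v,v,\varphi)\big]=0,\qquad\varphi\in\cV\cap L^2,
\end{equation}
where
\begin{gather*}
\fa_q(v,\varphi)=(\nabla T_qv,\nabla T_q\varphi),\quad \fm_q(v,\varphi)=(\varrho T_qv,T_q\varphi),\quad \fn_q(\dot r,v,\varphi)=(\varrho\,\dot r\cdot\partial_rT_qv,T_q\varphi),\\
\fd_q(v,w,\varphi)=\big(\varrho(T_qv-V(T_qv))\cdot\nabla T_qw,T_q\varphi\big)=:\fc_q(v,w,\varphi)-(W_q(v)\cdot\nabla w,\varphi).
\end{gather*}
Call a multilinear form \emph{local} if it is bounded on $H^1(\cB)$ in each field and depends smoothly on $q$. Changing variables, we see that $\ell_q$, $W_q$, $\fn_q$, $\fa_q-(\nabla v,\nabla\varphi)$ and $\fc_q-(v\cdot\nabla w,\varphi)$ are local, and that $\fn_q$ contains no derivative of $\varphi$. Also $\fm_q(v,\varphi)=(G_qv,\varphi)$, where the matrix $G_q$ is bounded, symmetric, uniformly positive, smooth in $q$, and equal to $I$ outside $\cB$. The form $\fa_q$ is coercive on $\cV$, and $\fd_q$ is bounded on $\cV\times\cV\times H^1$.

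Whatever the path $r(t)$, the choice $\varphi=\varphi^g_q$ in \eqref{pull} gives the identity
\begin{equation}\label{recip}
g\cdot\ell_q(v)=g\cdot\ell(u^0)-\eps\big[\fm_q(\partial_tv,\varphi_q^g)+\fn_q(\dot r,v,\varphi^g_q)+\fd_q(v,v,\varphi^g_q)\big].
\end{equation}

Compactly supported fields are dense in $\cV$ and in $\cV\cap L^2$, by a solenoidal cut-off. We need two further lemmas. The $L^4$ estimate below is due to Galdi \cite{Gafur}; we include a proof that displays the scaling.

\begin{lemma}\label{L4}
{\rm(a)} There is a linear map $\Pi:\mathcal D\to\cV$ such that $\Pi\varphi=\varphi$ outside $\cB$ and $\|\varphi-\Pi\varphi\|_{H^1}\le C\|\nabla\varphi\|_{L^2(\cB)}$. Consequently $\|\partial_1v\|_{\dot H^{-1}}\le C(\|\partial_1v\|_{\cV^*}+\|\nabla v\|_2)$ for $v\in\cV$.

{\rm(b)} If $v\in\mathcal D$ and $\partial_1v\in\dot H^{-1}$, then $\langle\partial_1v,v\rangle=0$ and, for every $\eta>0$,
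\[
\|v\|_4\le C\eta^{-1/4}\big(\|\nabla v\|_2+\eta\|\partial_1v\|_{\dot H^{-1}}\big).
\]
\end{lemma}

\begin{proof}
(a) In each reference ball take $\varphi$ minus its average, extend it to a solenoidal field supported near that ball, and subtract both extensions from $\varphi$.

(b) The identity follows from Plancherel's theorem. By scaling, let $\eta=1$. Separating $|\xi_1|\le|(\xi_2,\xi_3)|$ from its complement, we find that $\int(|\xi|^2+\xi_1^2/|\xi|^2)^{-1}d\xi_1$ is bounded. Hence $\sup_{x_1}\|v(x_1,\cdot)\|_{L^2(\R^2)}\le C(\|\nabla v\|_2+\|\partial_1v\|_{\dot H^{-1}})$. Now apply Ladyzhenskaya's inequality in each plane $x_1={\rm const}$ and integrate in $x_1$.
\end{proof}

Let $S(x)=(8\pi|x|)^{-1}(I+x\otimes x/|x|^2)$ be the Stokes fundamental tensor, and ${\sf f}=(F_++F_-)Q_{-\theta}e$. Let $\phi$ be smooth, with $\phi=0$ on $[0,1]$ and $\phi=1$ on $[2,\infty)$. Since $S(x){\sf f}=\operatorname{curl}({\sf f}\times x/8\pi|x|)$, we can remove the tail of the Stokes flow by setting
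\[
v^\eta_q=v_q^0-\operatorname{curl}\Big(\phi(\eta|x|)\,\frac{{\sf f}\times x}{8\pi|x|}\Big).
\]

\begin{lemma}\label{tail}
For small $\eta$ and $|g|=1$ we have $\partial_rv^\eta_q=\partial_rv_q^0$ and
\[
\|\nabla(v^\eta_q-v^0_q)\|_2+\eta\|v_q^\eta\|_2\le C\eta^{1/2},\qquad
\|\partial_rv^0_q\|_{H^1}+\|\varphi^g_q\|_{H^1}+\|\varphi_q^g\|_{12/7}\le C .
\]
The same bounds hold for each derivative in $(r,\theta)$, and the second also for derivatives in $\eta$.
\end{lemma}

\begin{proof}
By coercivity, $v_q^0$ and $\varphi^g_q$ are smooth $\cV$-valued functions of $q$. Outside $\cB$ they solve the Stokes system, with net forces ${\sf f}$ and $0$. An exterior Stokes flow $v\in L^6$ with zero net force satisfies $|v(x)|\le C|x|^{-2}\|\nabla v\|_{L^2(\R^3\setminus\cB)}$ for large $|x|$ \cite[Section V.3]{Gab}. We apply this to $v_q^0-S{\sf f}$, to $\varphi_q^g$ and to their derivatives in $q$, and note that ${\sf f}$ does not depend on $r$.
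\end{proof}

\section{On the Drift of Two Distant Spheres}
In this section $r\in\R^3$, $R=|r|$, $n=r/R$ and $\mu=n\cdot e$. We write $f=\cO(R^{-m})$ if $|\partial_r^\alpha f|\le C_\alpha R^{-m-|\alpha|}$ for large $R$ and every $\alpha$.

\begin{theorem}\label{far}
Uniformly for $0\le\delta\le1$,
\begin{align}
X_0&=2\delta e-\tfrac32(1+\delta)\,\frac{e+\mu n}{R}+\cO(R^{-3}),\label{X0}\\
X_1&=-\tfrac38\big(2\mu e-(1-\mu^2)n\big)+\cO(R^{-1/2}),\label{X1}\\
\Div X_1&=\tfrac98\,\frac{3\mu^2-1}{R^2}+\cO(R^{-5/2}).\label{div}
\end{align}
\end{theorem}

\begin{proof}
\emph{Step 1: reflections.} Let $\varsigma$ be the uniform probability measure on the unit sphere and $\Sigma=S*\varsigma$. This tensor is even and Lipschitz. It equals $I/6\pi$ in the unit ball $B_1$ and $S+\frac16\Delta S$ outside.

For a solenoidal $h\in H^1(B_1)$, let $\mathcal Kh$ be the element of $\mathcal D$ of least norm such that $\mathbb D\mathcal Kh=-\mathbb Dh$ in $B_1$. It is orthogonal in $\mathcal D$ to all fields that are rigid in $B_1$. Hence it is a Stokes flow outside $B_1$ with zero net force, and
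\[
\|\mathcal Kh\|_{H^1}+\sup_{|y|\ge2}|y|^{2+j}|\nabla^j\mathcal Kh(y)|\le C_j\|\mathbb Dh\|_{L^2(B_1)} .
\]
Orthogonality to the columns of $\Sigma$ gives $\int\mathcal Kh\,d\varsigma=0$. The Stokes flow of two unit spheres under forces $f_\pm$ and no torques is
\[
\sum_\pm(\Sigma f_\pm+w_\pm)(x\mp r/2),\qquad\text{where}\quad w_\pm=\mathcal K\big[(\Sigma f_\mp+w_\mp)(\cdot\pm r)\big].
\]
In this system the operator acting on $w_\mp$ is $\cO(R^{-3})$ and the source is $\cO(R^{-2})$. So $w_\pm=\cO(R^{-2})$ in all the norms just displayed. For radii $a_\pm$ the construction is the same after rescaling, and it is smooth in $a_\pm$ with the same bounds. Averaging over $\partial B_\pm$, we get
\[
\tau_\pm=\frac{f_\pm}{6\pi a_\pm}+S(r)f_\mp+\cO(R^{-3}).
\]
This gives \eqref{X0}, and also
\begin{equation}\label{V0}
V_0=e+\tfrac34(e+\mu n)/R+\cO(R^{-3}).
\end{equation}

\emph{Step 2: three convolutions.} Let $P,Q$ be locally integrable, and $\cO(|y|^{-a})$, $\cO(|y|^{-b})$ for $|y|\ge2$, with $a,b\ge1$ and $a+b\ge4$. Then $P*Q=\cO(R^{-1/2})$. Indeed, split the integral smoothly into the regions $|y|<R/2$, $|r-y|<R/2$ and the rest, and in the first two let the derivatives fall on the factor evaluated far from the origin. The derivative of order $\alpha$ is then bounded by $CR^{-1-|\alpha|}\log R$.

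Insert the expansions of $u^0$ and $\varphi^g$ in \eqref{drift}. A term containing some $w_\pm$ is either a convolution of this type or an absolutely convergent integral whose factors all have the same center. So it is $\cO(R^{-2})$. In the other terms we use the symmetry $x\mapsto-x$ to keep only $2\Sigma(x-r/2)g$ from $\varphi^g$, integrals being principal values at infinity. The terms with all factors centered at $r/2$ are odd about that point and drop out. With $U=6\pi\Sigma e$, we obtain
\begin{equation}\label{Y}
X_1=2(Y_1-Y_2-Y_3)+\cO(R^{-2}),
\end{equation}
where, summing over repeated indices, $Y_1=V_{0,j}\,\Sigma*\partial_jU$, $Y_2=\Sigma*(U\cdot\nabla U)$, and
\[
Y_{3,k}=\int\Sigma_{ki}(y)\big[U(y)\cdot\nabla U_i(y+r)+U(y+r)\cdot\nabla U_i(y)\big]dy=\Gamma_{ki}*U_i .
\]
The last equality comes from an integration by parts, with the odd kernel $\Gamma_{ki}=(\partial_j\Sigma_{ki}+\partial_i\Sigma_{kj})U_j$. Both $Y_2$ and $Y_3$ are $\cO(R^{-1/2})$, and $\Div Y_2=0$.

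\emph{Step 3: the term $Y_1$.} The tensor $S^{(2)}=-(3RI-r\otimes r/R)/32\pi$ is solenoidal and satisfies $-\Delta S^{(2)}=S$. We have $S*\partial_jS=\partial_jS^{(2)}$, because the difference is odd, bounded and harmonic. Convolution with $\varsigma$ changes a homogeneous function of degree $m$ by $\cO(R^{m-2})$. Therefore
\[
Y_{1,k}=-\tfrac3{16}V_{0,j}\,\big(3n_je_k-e_jn_k-\mu\delta_{jk}+\mu n_jn_k\big)+\cO(R^{-2}),
\]
where $e_j$ now denotes a component of $e$, and the bracket is divergence-free in the index $k$. This proves \eqref{X1}. By \eqref{V0},
\[
\partial_kV_{0,j}=\tfrac34R^{-2}\big(n_je_k-e_jn_k+\mu\delta_{jk}-3\mu n_jn_k\big)+\cO(R^{-4}).
\]
The skew parts of the two brackets have product $4(1-\mu^2)$, and the symmetric parts have product $-6\mu^2$. Hence
\begin{equation}\label{dY1}
\Div Y_1=\tfrac9{32}(5\mu^2-2)R^{-2}+\cO(R^{-3}).
\end{equation}

\emph{Step 4: the term $Y_3$.} We have $\partial_jS_{ki}+\partial_iS_{kj}=n_k(\delta_{ij}-3n_in_j)/4\pi R^2$. Replacing $\Sigma$ by $S$ in $\Gamma$ thus gives the principal value kernel
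\[
\Gamma^0_{ki}=\frac3{16\pi}\,\frac{n_k(e_i-5\mu n_i)}{R^3}.
\]
The difference $\Gamma-\Gamma^0$ is odd and $\cO(R^{-5})$, and $R\,|\Gamma-\Gamma^0|$ is integrable. Splitting as in Step 2, and replacing $U(r-y)$ by $U(r-y)-U(r)$ in the first region, we get $(\Gamma-\Gamma^0)*U=\cO(R^{-2})$. Next,
\[
\partial_k\Gamma^0_{ki}=-\frac3{16\pi}\,\frac{e_i-5\mu n_i}{R^4}=\frac3{64\pi}\Big(\frac{e_i}{R^4}-5\,\partial_i\frac{r_1}{R^4}\Big).
\]
The equality of the extreme members holds in distributions if we set $R^{-4}=\frac12\Delta^2\log R$. Indeed, both are even and homogeneous of degree $-4$, while a distribution of that degree supported at the origin is odd. The gradient contributes nothing against the solenoidal field $U$. Since $S_{11}$ has the symbol $(|\xi|^2-\xi_1^2)/|\xi|^4$,
\[
S_{11}*R^{-4}=\tfrac12(\partial_1^2-\Delta)\log R=-\mu^2R^{-2}.
\]
Hence $\Div Y_3=-\frac9{32}\mu^2R^{-2}+\cO(R^{-3})$. Together with \eqref{Y} and \eqref{dY1}, this proves \eqref{div}.
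\end{proof}

\section{On the Closed Orbits of the Drift Field}
We rescale by
\begin{equation}\label{scale}
r=\frac3{4\delta}\,z\,n,\qquad\kappa=\tfrac83\,\delta k,\qquad Z^\delta=\delta^{-1}X ,
\end{equation}
so that $\dot r=X$ becomes $\frac d{dt}(zn)=\frac43\delta^2Z^\delta$. Let $\delta\to0$. By Theorem \ref{far}, $Z^\delta$ converges, locally uniformly for $z>0$ and with all derivatives, to the field
\[
\dot z=z^{-2}\partial_\mu\Psi,\qquad\dot\mu=-z^{-2}\partial_z\Psi,\qquad\Psi=(1-\mu^2)\big(2z-(1-k\mu)z^2\big).
\]
The explicit terms in \eqref{X0} are solenoidal. So, in the same sense,
\begin{equation}\label{divZ}
\delta^{-1}\Div Z^\delta\to4k\,(3\mu^2-1)/z^2 .
\end{equation}
In the meridian half-plane this is the divergence with respect to the area form $z^2dz\,d\mu$.

For $0<k<1$ write $k=2\beta/(1+\beta^2)$, with $0<\beta<1$. Put $b=\beta^2$ and $\mu=(\beta+t)/(1+\beta t)$, where $|t|<1$. A direct computation gives
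\begin{equation}\label{moeb}
\begin{gathered}
\Psi=G\cdot\big[1-(1-(1-k\mu)z)^2\big],\qquad G:=\frac{1-\mu^2}{1-k\mu}=(1+b)\frac{1-t^2}{1-bt^2},\\
\frac{d\mu}{1-k\mu}=\frac{(1+b)\,dt}{1-bt^2},\qquad1-\mu^2=\frac{(1-b)(1-t^2)}{(1+\beta t)^2}.
\end{gathered}
\end{equation}
Thus $\Psi$ has a nondegenerate maximum, with Hessian determinant $4(1-b)$. It is a center of the limit field, with
\begin{equation}\label{center}
\mu=\beta,\qquad z=\frac{1+b}{1-b},\qquad\text{frequency }\ \frac{2\sqrt{1-b}}{z^2}.
\end{equation}
The arc $t=A$, $z=1/(1-k\mu)$, $0<A<1$, meets each of the closed orbits filling $\{\Psi>0\}$ once and transversally. Let $D_A$ be the region enclosed by the orbit with parameter $A$. It lies over $|t|<A$, and its section in $z$ has length
\[
\frac2{1-k\mu}\Big(\frac{(1-b)(A^2-t^2)}{(1-bA^2)(1-t^2)}\Big)^{1/2}.
\]
By \eqref{moeb}, the part of $3\mu^2-1$ that is even in $t$ equals $N(b,t^2)/(1-bt^2)^2$, where
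\[
N(b,x)=(3b-1)\big(1-(3-b)x\big)+b(3-b)x^2 .
\]
Therefore $A^{-2}\iint_{D_A}(3\mu^2-1)\,dz\,d\mu$ is a smooth positive multiple of
\begin{equation}\label{m}
{\sf m}(A,b)=\frac1{A^2}\int_0^A\frac{N(b,t^2)}{(1-bt^2)^3}\Big(\frac{A^2-t^2}{1-t^2}\Big)^{1/2}dt .
\end{equation}
This function is smooth for $0\le A<1$, continuous up to $A=1$, and ${\sf m}(0,b)=\frac\pi4(3b-1)$.

\begin{lemma}\label{melnikov}
For $0\le A<1$, ${\sf m}(A,\cdot)$ has exactly one zero $b(A)$ in $(0,\frac13]$, and $\partial_b{\sf m}>0$ there. Moreover $b(0)=\frac13$, $b(A)<\frac13$ for $A>0$, and $b(A)\to0$ as $A\to1$.
\end{lemma}

\begin{proof}
Let $0<A<1$. The square root in \eqref{m} decreases strictly in $t$ and vanishes at $t=A$. Integrating by parts, we see that the integral of a function against it is positive if the primitive of that function from $0$ is positive on $(0,1)$. Since $N(0,t^2)$ has the primitive $-t(1-t^2)$, we get ${\sf m}(A,0)<0$, and ${\sf m}(1,0)=0$. Also ${\sf m}(A,\frac13)>0$, because $N(\frac13,x)=\frac89x^2$.

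Now let $0\le b\le\frac13$ and $x=t^2$. We have $\partial_b[N(1-bx)^{-3}]=P\,(1-bx)^{-4}$, with
\[
P=(1-3x)(3-4x)+bx(3-x)(4-6x+bx).
\]
For $x\le\frac13$ this derivative is at least $(1-3x)(3-4x)\ge0$, whose integral over $0<t<1/\sqrt3$ is $82/(45\sqrt3)>1$. For $\frac13\le x\le\frac23$ we have $P\ge-\frac{25}{48}$ and $1-bx\ge\frac79$. For $\frac23\le x\le1$ we have $P\ge12x^2-17x+\frac{17}3\ge-\frac{17}{48}$ and $1-bx\ge\frac23$. In both cases the derivative exceeds $-2$. Since $2(1-1/\sqrt3)<1$, its primitive is positive on $(0,1]$. Hence $\partial_b{\sf m}>0$ for $0\le A\le1$, and all claims follow.
\end{proof}

\begin{theorem}\label{planar}
Let $0<\gamma<1$. There are $A_1<1$ and $k_0>0$ such that, for small $\delta$, the drift field satisfies {\rm(H1)--(H3)} on the interval $J$ given by $k_0\le k\le0.96$, and $\kappa_0(A_1)<\gamma^2\kappa_0(0)$. The function $\Re\sigma_0$ vanishes in $J$ only at $\kappa_0(0)$, where its derivative is positive. The value of $k$ at this point tends to $\sqrt3/2$ as $\delta\to0$.
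\end{theorem}

\begin{proof}
We follow Pontryagin's method \cite{Po}. Let $k(A)$ correspond to $b(A)$, so that $k(0)=\sqrt3/2$. Choose $A_1$ with $k(A_1)<\gamma^2k(0)$, and $k_0<\min_{[0,A_1]}k(A)$. For small $\delta$ the center \eqref{center} persists as a zero of $Z^\delta$ with non-real eigenvalues. Translate the arc $t=A$ so that it starts at this zero. Then (H1) and (H2) hold.

Let $j(A)$ be the absolute flux density of $Z^\delta$ through the arc. It is $A$ times a smooth positive function. Let $\Theta(A)$ be the time integral of $\Div Z^\delta$ along the orbit until its return. By Liouville's formula, the return map ${\sf p}$ satisfies $j({\sf p}(A))\,{\sf p}'(A)=j(A)\exp\Theta(A)$. Hence
\[
\int_A^{A+A\cM}j=\int_0^Aj\,(\exp\Theta-1).
\]
Divide by $\delta A^2$, rescale both integrals to $[0,1]$, and use \eqref{divZ}. We find that $\delta^{-1}\cM$ converges, with all derivatives and up to $A=0$, to
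\[
\frac{4k}{A\,j_0(A)}\iint_{D_A}(3\mu^2-1)\,dz\,d\mu ,
\]
where $j_0$ is the limit of $j$. This is a smooth positive multiple of ${\sf m}$. Lemma \ref{melnikov} and the implicit function theorem give (H3) and the claims on $\kappa_0$. The claim on $\Re\sigma_0$ follows from \eqref{M0} and ${\sf m}(0,b)=\frac\pi4(3b-1)$.
\end{proof}

From now on $\delta$ is fixed, and $K$ contains these equilibria and closed orbits in its interior. We take $\eps=\kappa\eta$ with $\kappa\in J$. Constants may depend on $\rho$ and $\delta$, but not on $\eta$.

\section{On the Time-Periodic Problem}
Let $s=\zeta\eta t$ be the new time. Fix a large $C_0$. We call $(r,\zeta,\kappa)$ \emph{admissible} if $r$ is a loop in $K$ with $\|r\|_{H^{3/2}_\sharp}\le C_0$, $C_0^{-1}\le\zeta\le C_0$ and $\kappa\in J$. We shall solve \eqref{pull} for each admissible triple, and impose $\dot r=\ell_q(v)$ afterwards. We use freely that, on the circle, multiplication by $H^1$ functions is bounded on $H^1$ and on $H^{1/2}$, and that composition with smooth functions acts smoothly on $H^{3/2}$.

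As in \cite{GaBif,Ga}, the mean and the oscillatory part are measured differently. For $w=\sum w_j\,{\rm e}^{ijs}$, with $w_0\in\cV$ and $w_j\in\cV\cap L^2$ (complexified) for $j\ne0$, we define the spaces $\cE$, $\cX$, $\cY$ by
\begin{gather*}
\|w\|_\cE^2=\sum_j\big(\|\nabla w_j\|_2^2+\eta^2|j|\,\|w_j\|_2^2\big),\\
\|w\|_\cX=\|w\|_\cE+\|w'\|_\cE+\eta\|\partial_1\bar w\|_{\dot H^{-1}},\qquad\|f\|_\cY=\|f\|_{\cE^*}+\|f'\|_{\cE^*}.
\end{gather*}
The definitions, Lemma \ref{L4} and the inequality $\|w\|_4\le C\|w\|_2^{1/4}\|\nabla w\|_2^{3/4}$ give
\begin{gather}
\|w\|_{H^1(\cV)}+\eta\|\tilde w\|_{H^{3/2}(L^2)}+\eta^{1/4}\|w\|_{H^1(L^4)}\le C\|w\|_\cX,\label{e1}\\
\|f\|_\cY\le C\|f\|_{H^1(\cV^*)},\qquad\|f\|_\cY\le C\eta^{-1}\|f\|_{H^{1/2}(L^2)}\ \text{ if $\bar f=0$ outside $\cB$.}\label{e2}
\end{gather}
Let $W\in H^1_\sharp$ have $\bar W_2=0$. The mean of $W\cdot\nabla w$ is $\bar W_1\partial_1\bar w$ plus the divergence of the mean of $\tilde W\otimes\tilde w$, and its oscillatory part is bounded in $H^1(L^2)$. Hence
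\begin{equation}\label{e3}
\eta\|W\cdot\nabla w\|_\cY\le C\|W\|_{H^1_\sharp}\|w\|_\cX .
\end{equation}

\begin{lemma}\label{iso}
Let $(r,\zeta,\kappa)$ be admissible, $\|W\|_{H^1_\sharp}\le C_1$, $\bar W_1\ge1/C_1$ and $\bar W_2=0$. For small $\eta$, the operator
\[
\mathcal Lw=\fa_q(w,\cdot)+\eps\eta\zeta\,\fm_q(w',\cdot)-\eps\,(W\cdot\nabla w,\cdot)
\]
is an isomorphism of $\cX$ onto $\cY$, and $\mathcal L$, $\mathcal L^{-1}$ are uniformly bounded.
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{e1}--\eqref{e3}. Let $\mathcal Lw=f$, and write $\|\cdot\|$ for the norm of $L^2(L^2)$. We test first with $w$. The drift term vanishes, by Lemma \ref{L4}(b) and skew-symmetry. The second term only involves $\partial_sG_q$, which is supported in $\cB$. Since $r'\in L^4$ and
\begin{equation}\label{loc}
\|w\|_{L^2(L^2(\cB))}+\eta\|w\|_{L^4(L^2(\cB))}\le C\|w\|_\cE,
\end{equation}
we obtain
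\[
\|\nabla w\|^2\le C\|f\|_{\cE^*}\|w\|_\cE+C\eta\|w\|_\cE^2 .
\]
Following Kaplan \cite{Ka}, we test next with the Hilbert transform $w^\dagger=\sum i\operatorname{sgn}(j)w_j{\rm e}^{ijs}$. It has zero mean, and $w'=|\partial_s|w^\dagger$. The matrix $G_q$ is H\"older continuous in $s$ with exponent $\frac34$, so the commutator $[|\partial_s|^{1/2},G_q]$ has an integrable kernel, and it vanishes outside $\cB$. With $Y=\eta\||\partial_s|^{1/2}w\|$, the positivity of $G_q$ gives
\[
Y^2\le C\big(\|f\|_{\cE^*}\|w\|_\cE+\|\nabla w\|^2+Y\|\nabla w\|\big).
\]
The two inequalities imply $\|w\|_\cE\le C\|f\|_{\cE^*}$ for small $\eta$.

This estimate extends by density to all $w\in\cE$ of zero mean, since $\mathcal L$ maps these boundedly into $\cE^*$. We apply it to $w'$, which satisfies
\[
\mathcal Lw'=f'-r'\cdot\partial_r\fa_q(w,\cdot)-\eps\eta\zeta\,r'\cdot\partial_r\fm_q(w',\cdot)+\eps(W'\cdot\nabla w,\cdot).
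\]
In $\cE^*$, the second term is bounded by $C\|\nabla w\|_{L^\infty(L^2)}$. The third is bounded by $C\eta\|w'\|_\cE$, by \eqref{loc}. The fourth, split as for \eqref{e3}, is bounded by $C\|\nabla w\|_{L^\infty(L^2)}+C\|w\|_\cE$. As
\[
\|\nabla w\|^2_{L^\infty(L^2)}\le C\|w\|_\cE\big(\|w\|_\cE+\|w'\|_\cE\big),
\]
we get $\|w'\|_\cE\le C\|f\|_\cY$. The mean of the equation now bounds $\eta\|\partial_1\bar w\|_{\cV^*}$, and Lemma \ref{L4}(a) gives $\|w\|_\cX\le C\|f\|_\cY$.

By the method of continuity, it remains to prove surjectivity for constant $r$ and $W$. The Fourier modes then decouple. The modes $j\ne0$ are solved by the Lax--Milgram lemma, the real and imaginary parts of the form giving the two estimates above. For $j=0$ we add a term $h(w,\cdot)$ with $h>0$, solve by the same lemma, and let $h\to0$. The limit $w\in\cV$ solves the equation, which shows that $\partial_1w\in\cV^*$.
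\end{proof}

\begin{theorem}\label{reduce}
For small $\eta$ there are $\theta\in\R$ and $w\in\cX$, smooth functions of the admissible triple, such that $v=v^\eta_q+w$ solves \eqref{pull}, the mean of $W_q(v)$ is a positive multiple of $e_1$, and
\begin{equation}\label{red}
\eta^{-1}\ell_q(v)=X(r,\kappa)+\mathcal R_\eta(r,\zeta,\kappa).
\end{equation}
Both $w\in\cX$ and $\mathcal R_\eta\in H^{1/2}_\sharp$ are $O(\eta^{1/2})$, together with each of their derivatives. If $r$ is constant, then $v$ is constant in time, and $\theta,v$ do not depend on $\zeta$. Every admissible solution of \eqref{loop} gives a strong solution of \eqref{NS} with period $2\pi/(\zeta\eta)$.
\end{theorem}

\begin{proof}
Let $\theta_0\in(-\frac\pi2,\frac\pi2)$ be the polar angle of the mean of $V_0(r)$. At first we treat $\theta$ as a parameter, with $|\theta-\theta_0|\le1$. In \eqref{pull} we replace the drift velocity $W_q(v)$ by $\mathcal W(v)$, obtained from it by subtracting the mean of its second component. Lemma \ref{iso} applies with $W=\mathcal W(v_q^0)=\mathcal W(v_q^\eta)$, and the equation for $w$ is
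\begin{align*}
\mathcal Lw={}&-\fa_q(v^\eta_q-v^0_q,\cdot)-\eps\eta\zeta\big[\fm_q(r'\cdot\partial_rv_q^0,\cdot)+\fn_q(r',v,\cdot)\big]-\eps\,\fc_q(v,v,\cdot)\\
&+\eps\big(\mathcal W(v)\cdot\nabla v_q^\eta,\cdot\big)+\eps\big(\mathcal W(w)\cdot\nabla w,\cdot\big).
\end{align*}
We use Lemma \ref{tail}, \eqref{e1}--\eqref{e3} and $|(v\cdot\nabla v,\varphi)|\le\|v\|_4^2\|\nabla\varphi\|_2$. Then $\|v_q^\eta\|_\cX\le C$, and the five terms on the right are bounded in $\cY$ by constant multiples of
\[
\eta^{1/2},\qquad\eta(1+\|v\|_\cX),\qquad\eta^{1/2}\|v\|_\cX^2,\qquad\eta^{1/2}\|v\|_\cX,\qquad\|w\|_\cX^2 .
\]
So the equation has the form $w=N_0+N_1w+N_2(w,w)$, with $N_1$ linear, $N_2$ bilinear, $\|N_0\|+\|N_1\|\le C\eta^{1/2}$ and $\|N_2\|\le C$. The spaces do not depend on $(r,\theta,\zeta,\kappa)$, and the derivatives of $N_0,N_1,N_2$ in these variables obey the same bounds. By the contraction principle there is a unique solution in a small ball of radius independent of $\eta$. It is smooth, and $O(\eta^{1/2})$ with each derivative.

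It follows that $\overline{W_q(v)}=Q_{-\theta}\overline{V_0(r)}+O(\eta^{1/2})$, with each derivative. The second component therefore vanishes for exactly one $\theta=\theta_0+O(\eta^{1/2})$, which is a smooth function of the triple with bounded derivatives. For this $\theta$ we have $\mathcal W(v)=W_q(v)$, and \eqref{pull} holds for almost every $s$. The claim on constant loops follows from uniqueness and invariance under time shifts.

Now divide \eqref{recip} by $\eta$. First, $\eta^{-1}\ell(u^0)=X_0+O(\eta)$. Second, $\partial_tv=\zeta\eta(r'\cdot\partial_rv_q^0+w')$ is $O(\eta^{1/2})$ in $H^{1/2}(L^2)$ by \eqref{e1}, and $\dot r=\zeta\eta r'$ is $O(\eta)$ in $H^{1/2}_\sharp$. Third, $v-v_q^0$ is $O(\eta^{1/2})$ in $H^1(\cV)$, so that $\fd_q(v,v,\varphi^g_q)=-g\cdot X_1+O(\eta^{1/2})$. Since $\varphi^g_q$ is bounded in $H^1$, this proves \eqref{red} with the stated bounds.

Equation \eqref{loop} is exactly $\dot r=\ell_q(v)$. If it holds, $u=T_qv$ solves \eqref{weak}, with $\tau_\pm,\omega_\pm\in H^1$, $\nabla u\in L^\infty(L^2)$ and $\partial_tu\in L^2(L^2)$. For almost every $t$, $u(t)$ is a weak solution of the steady Navier--Stokes system in $\Omega(t)$ with a force in $L^2$ and rigid boundary data. The classical regularity theory \cite{Gab,Hey} provides the pressure and the bound
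\[
\|\nabla^2u\|_{L^2(\Omega)}+\|\nabla p\|_{L^2(\Omega)}\le C\big(\|\partial_tu\|_2+\|\nabla u\|_2+\|\nabla u\|_2^3\big).
\]
So the solution is strong.
\end{proof}

In particular, (H4) holds if $C_0$ is large enough.

\section{On the Spectrum of the Steady-State Branch}
Theorems \ref{persist}, \ref{planar} and \ref{reduce} give a steady fall for each $\kappa\in J$. In this section $q=(r_\eta(\kappa),\theta,\eta)$ is its configuration, and $v_*=v^\eta_q+w_*$ its velocity field. We have $W_q(v_*)={\sf c}\,e_1$, with ${\sf c}$ bounded above and away from zero.

We say that $\eta\sigma$ is an \emph{eigenvalue} if the linearization of \eqref{pull} and $\dot r=\ell_q(v)$, with $\theta$ fixed, has a nontrivial solution $(r^1,v^1)\,{\rm e}^{\eta\sigma t}$ with $r^1\in\mathbb C^2$ and $v^1$ in the complexification of $\cV\cap L^2$. Small $\sigma$ require care. A change $h$ of the velocity of the pair produces the term $\eps h\cdot\nabla v_*$, which the energy estimate does not control, because the wake is not square integrable. We need the following decay estimate.

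\begin{lemma}\label{decay}
$\|v_*\|_{\dot H^{1/4}}\le C\eta^{-1/4}$. Hence $\|v_*\|_{12/5}\le C\eta^{-1/4}$ and $\|v_*\|_3\le C\eta^{-1/6}$.
\end{lemma}

\begin{proof}
Write a solenoidal test field as $\varphi=\Pi\varphi+(\varphi-\Pi\varphi)$ and use \eqref{pull} on the first part. We find that the value on $\varphi$ of $-\Delta v_*-\eps{\sf c}\,\partial_1v_*+\eps\Div(v_*\otimes v_*)$ is at most $C\|\varphi\|_{H^1(\cB)}$. By the Hahn--Banach theorem, this expression equals, up to a gradient, a distribution $f$ supported in $\overline\cB$ and bounded in $H^{-1}$. Let $\mathcal P$ be the Helmholtz projection followed by division by the symbol ${\sf s}(\xi)=|\xi|^2-i\eps{\sf c}\,\xi_1$. Then $v_*$ is a fixed point of
\begin{equation}\label{fix}
v\mapsto\mathcal Pf-\eps\,\mathcal P\Div(v\otimes v).
\end{equation}
Let $[v]=\|\nabla v\|_2+\eta^{1/4}\|v\|_{\dot H^{1/4}}$. The integral of $|{\sf s}|^{-2}$ over a shell $l<|\xi|<2l$ is at most $C\min(l^{-1},\eta^{-1})$, and $\hat f$ is bounded for $|\xi|\le1$. Summing over dyadic shells gives $[\mathcal Pf]\le C$. By interpolation and Sobolev's inequality,
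\[
\eta^{1/12}\|v\|_4+\eta^{1/6}\|v\|_3+\eta^{1/4}\|v\|_{12/5}\le C[v].
\]
Also $[\mathcal P\Div F]\le C(\|F\|_2+\eta^{1/4}\|F\|_{4/3})$. So the bilinear part of \eqref{fix} has norm $O(\eta^{5/6})$, and there is a fixed point $v$ with $[v]\le C$. Finally, Lemma \ref{L4}(b) gives $\|\mathcal P\Div F\|_4\le C\eta^{-1/4}\|F\|_2$. Since $\|v\|_4+\|v_*\|_4\le C\eta^{-1/4}$, we get $\|v-v_*\|_4\le C\eta^{1/2}\|v-v_*\|_4$. Thus $v=v_*$.
\end{proof}

\begin{theorem}\label{spec}
For small $\eta$ there is $\kappa_{\sf c}=\kappa_0(0)+O(\eta^{1/2})$ with the following properties. For $\kappa<\kappa_{\sf c}$ in $J$ there is no nonzero eigenvalue with nonnegative real part. For $\kappa\ge\kappa_{\sf c}$ in $J$ there are exactly two, $\eta\sigma_\eta(\kappa)$ and its conjugate, and they are algebraically simple. The function $\sigma_\eta$ continues smoothly to a neighborhood of $\kappa_{\sf c}$, and $\sigma_\eta=\sigma_0+O(\eta^{1/2})$. Its real part vanishes only at $\kappa_{\sf c}$, with positive derivative.
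\end{theorem}

\begin{proof}
Let $\Re\sigma\ge0$, $\sigma\ne0$, and write $v^1=r^1\cdot\partial_rv^0_q+w$. The linearization of \eqref{pull} is
\begin{equation}\label{lin}
\mathcal A_\sigma w=\eps\,h\cdot\nabla v_*+f_\sigma r^1,\qquad h=W_q(w)+{\sf B}r^1,
\end{equation}
where ${\sf B}$ is a bounded matrix and
\[
\mathcal A_\sigma w=\fa_q(w,\cdot)+\eps\eta\sigma\,\fm_q(w,\cdot)-\eps{\sf c}\,(\partial_1w,\cdot)+\eps\,\fc_q(w,v_*,\cdot)+\eps\,\fc_q(v_*,w,\cdot).
\]
The functional $f_\sigma r^1$ consists of $-r^1\cdot\partial_r\fa_q(v_*-v_q^0,\cdot)$ and of terms with a factor $\eps$ or $\eps\eta\sigma$ that are local or contain $\partial_rv_q^0$. By Lemma \ref{tail},
\begin{equation}\label{fs}
|\langle f_\sigma r^1,\varphi\rangle|\le C|r^1|\big(\eta^{1/2}\|\nabla\varphi\|_2+\eta^2|\sigma|\,\|\varphi\|_2\big).
\end{equation}

\emph{Step 1: inversion of $\mathcal A_\sigma$.} Put $\|w\|_{(\sigma)}=\|\nabla w\|_2+\eta\min(|\sigma|,|\sigma|^{1/2})\|w\|_2$. Let $\Xi$ be the modulus of the value of $\mathcal A_\sigma w$ on the conjugate of $w$. By Lemma \ref{decay}, the two terms with $\fc_q$ are at most $C\eta^{5/6}\|\nabla w\|_2^2$. Taking real parts gives $\|\nabla w\|_2^2\le C\Xi$, and then
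\[
\eta^2|\sigma|\,\|w\|_2^2\le C\Xi+C\eta\|w\|_2\|\nabla w\|_2 .
\]
Hence $\|w\|_{(\sigma)}^2\le C\Xi$. By the Lax--Milgram lemma, $\mathcal A_\sigma^{-1}$ exists and is uniformly bounded from the dual norm to $\|\cdot\|_{(\sigma)}$.

For $|g|=1$ define
\[
\Lambda(w)=\eta\sigma\,\fm_q(w,\varphi^g_q)+\fd_q(w,v_*,\varphi^g_q)+\fd_q(v_*,w,\varphi_q^g).
\]
Then $|W_q(w)|\le C\|w\|_{(\sigma)}$ and $|\Lambda(w)|\le C(1+|\sigma|^{1/2})\|w\|_{(\sigma)}$.

\emph{Step 2: the wake term.} Let $|h|=1$ and $w^h=\mathcal A_\sigma^{-1}(\eps h\cdot\nabla v_*)$. Split $v_*=v_<+v_>$ at the frequency $|\xi|=\eta$, and define $\psi\in\mathcal D\cap L^2$ by
\[
({\sf s}(\xi)+\eps\eta\sigma)\,\hat\psi=i\eps(h\cdot\xi)\,\hat v_< .
\]
The factor on the left has modulus at least $|\xi|^2$, and $|{\sf s}|\le C\eta|\xi|$ on the support. Lemma \ref{decay} therefore gives $\|\psi\|_{\dot H^{5/4}}+\eta|\sigma|\,\|\psi\|_{\dot H^{1/4}}\le C\eta^{3/4}$. Hence
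\[
\|\psi\|_{12}+\|\nabla\psi\|_{12/5}+\eta|\sigma|\big(\|\psi\|_{12/5}+\|\nabla\psi\|_{12/5}\big)\le C\eta^{3/4}.
\]
By H\"older's inequality and Lemma \ref{tail}, $|W_q(\Pi\psi)|+|\Lambda(\Pi\psi)|\le C\eta^{3/4}$. The residual $\mathcal A_\sigma\Pi\psi-\eps h\cdot\nabla v_*$ is the sum of local terms of size $O(\eta^{3/4})$ and of
\[
\eps\Div(\psi\otimes v_*+v_*\otimes\psi)-\eps\,h\cdot\nabla v_> .
\]
Now $\|\psi\otimes v_*\|_2\le\|\psi\|_{12}\|v_*\|_{12/5}\le C\eta^{1/2}$ and $\|v_>\|_2\le C\eta^{-1/2}$. So the residual is $O(\eta^{1/2})$ in $\cV^*$. By Step 1, $\|w^h-\Pi\psi\|_{(\sigma)}\le C\eta^{1/2}$, and therefore
\[
|W_q(w^h)|\le C\eta^{1/2},\qquad|\Lambda(w^h)|\le C\eta^{1/2}(1+|\sigma|^{1/2}).
\]

\emph{Step 3: the characteristic matrix.} The first equation in \eqref{lin} says that $w=w^h+\mathcal A_\sigma^{-1}f_\sigma r^1$. By \eqref{fs}, the last term has norm at most $C(\eta^{1/2}+\eta|\sigma|^{1/2})|r^1|$. By Step 2, the second equation then determines $h$, with $|h|\le C(1+\eta|\sigma|^{1/2})|r^1|$. So $w$ is determined by $r^1$, and $|\Lambda(w)|\le C\eta^{1/2}(1+|\sigma|)|r^1|$. We linearize \eqref{recip}, in which $w$ appears only through $\Lambda(w)$. The linearized equation for $r$ takes the form
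\begin{equation}\label{char}
\big(\sigma-D_rX(r_0(\kappa),\kappa)-E(\sigma,\kappa)\big)r^1=0,\qquad|E|\le C\eta^{1/2}(1+|\sigma|).
\end{equation}
Thus every eigenvalue under consideration has $\sigma$ within $O(\eta^{1/2})$ of $\sigma_0$ or of its conjugate.

\emph{Step 4: the crossing.} For $\sigma$ in a fixed compact set not containing $0$, the norms $\|\cdot\|_{(\sigma)}$ are uniformly equivalent, and $\partial_\sigma\mathcal A_\sigma$ and $\partial_\kappa\mathcal A_\sigma$ are uniformly bounded. The dual norm of $\eps\nabla v_*$ is at most $C(\eta\|v^\eta_q\|_2+\|\nabla w_*\|_2)\le C\eta^{1/2}$, and likewise for its derivative in $\kappa$. By a Neumann series, $E$ extends holomorphically a fixed distance into the left half-plane, with $E$ and $\partial_\kappa E$ of size $O(\eta^{1/2})$. Whenever $\sigma_0(\kappa)$ is less than half that distance to the left of the imaginary axis, or lies to its right, the determinant in \eqref{char} has exactly one zero $\sigma_\eta$ near $\sigma_0$, by Rouch\'e's theorem. This zero is simple, and $\sigma_\eta-\sigma_0=O(\eta^{1/2})$ in $C^1$. The matrix in \eqref{char} is the Schur complement of an invertible block of the linearized system, so the eigenvalue is algebraically simple. Theorem \ref{planar} gives the remaining claims.
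\end{proof}

\section{Occurrence of Time-Periodic Bifurcation}
We can now prove the main result. Recall that all motions and perturbations are symmetric about a vertical plane.

\begin{theorem}\label{main}
Let $\rho>0$, $\rho\ne1$, and $0<\gamma<1$. There is $\delta_0>0$, and for each $\delta\in(0,\delta_0)$ there is $\eta_0>0$, such that the following holds for the spheres \eqref{dens} with $0<\eta<\eta_0$. There are $\lambda_{\sf c}>0$ and a compact interval $\mathcal I\supset[\gamma\lambda_{\sf c},1.05\lambda_{\sf c}]$ with these properties.

\smallskip\noindent{\rm(a) Steady branch.} Problem \eqref{NS} has a smooth family of steady falls, parametrized by $\lambda\in\mathcal I$.

\smallskip\noindent{\rm(b) Crossing.} For $\lambda<\lambda_{\sf c}$ the linearization has no nonzero eigenvalue with nonnegative real part. For $\lambda\ge\lambda_{\sf c}$ it has exactly two, which are simple, non-real and conjugate. They cross the imaginary axis with positive speed at $\lambda_{\sf c}$, and have positive real part for $\lambda>\lambda_{\sf c}$.

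\smallskip\noindent{\rm(c) Periodic branch.} There are smooth functions $\lambda(A)\in\mathcal I$ and $T(A)>0$ of $A\in[0,A_1]$, with $\lambda(0)=\lambda_{\sf c}$ and $\lambda(A_1)<\gamma\lambda_{\sf c}$. For each $A>0$, \eqref{NS} with $\lambda=\lambda(A)$ has a $T(A)$-periodic strong solution with non-constant $r$. As $A\to0$, $(r,\nabla u)$ converges in $\R^2\times L^2(\R^3)$, uniformly in time, to the steady fall at $\lambda_{\sf c}$. In particular, there is a non-steady periodic fall for every $\lambda\in[\gamma\lambda_{\sf c},\lambda_{\sf c})$.

\smallskip\noindent{\rm(d) Critical values.} Let $r_{\sf c}$ be the relative position in the steady fall at $\lambda_{\sf c}$. If first $\eta\to0$ and then $\delta\to0$,
\[
\frac{\lambda_{\sf c}^2}{\delta\eta}\to6\sqrt3,\qquad\delta|r_{\sf c}|\to\frac32,\qquad\frac{r_{\sf c}\cdot e}{|r_{\sf c}|}\to\frac1{\sqrt3},\qquad\delta^2\eta\,T(0)\to\frac{3\sqrt6}2\,\pi .
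\]
\end{theorem}

\begin{proof}
We have $\lambda^2=\frac92\kappa\eta=12\,k\,\delta\eta$. Let $\mathcal I$ and $\lambda_{\sf c}$ correspond to $J$ and $\kappa_{\sf c}$, and note that $1.05^2\sqrt3/2<0.96$. Theorems \ref{planar} and \ref{reduce} verify (H1)--(H4). So Theorem \ref{persist} gives (a), and a family of periodic falls with $T=2\pi/(\zeta\eta)$. Part (b) is Theorem \ref{spec}.

The loops $y$ are uniformly close to non-constant loops, so $r$ is not constant for $A>0$. We also have $\kappa(A_1)<\gamma^2\kappa(0)$ for small $\eta$. Let us check that $\kappa(0)=\kappa_{\sf c}$. For $A=0$ the loop $y$ solves the linearization of \eqref{loop}, and its first Fourier coefficient is not zero. Differentiate the solution $(\theta,v)$ of Theorem \ref{reduce} in the direction $y$. The variation of $\theta$ is constant in time and affects only the zeroth Fourier mode. The first mode is therefore an eigenfunction with $\sigma=i\zeta(0)$, and Theorem \ref{spec} forces $\kappa(0)=\kappa_{\sf c}$. The convergence as $A\to0$ follows from the continuity of $(r,\theta,v)$ in $A$, from \eqref{e1}, and from the strong continuity of $T_q$. This proves (c).

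Finally, (d) follows from \eqref{scale} and \eqref{center} with $b=\frac13$. There $k=\sqrt3/2$, $z=2$, and the frequency in the original time is $\frac43\delta^2\eta/\sqrt6$.
\end{proof}

For one sphere, \cite[Section 8]{Ga} gives a condition on the critical eigenfunction under which the center oscillates horizontally. For two spheres the corresponding question can be settled outright.

\begin{theorem}
If $\delta_0$ and $\eta_0$ are small enough, the horizontal velocity $V\cdot e_2$ of the midpoint is non-constant in every periodic fall of Theorem \ref{main}.
\end{theorem}

\begin{proof}
By Theorem \ref{reduce}, $V=V_0(r)+O(\eta^{1/2})$ in $H^1_\sharp$, together with its derivative in the loop $r$. By \eqref{V0} and \eqref{scale}, $\delta^{-1}V_0\cdot e_2$ converges with all derivatives to $\Upsilon=\mu\sqrt{1-\mu^2}/z$. So the oscillation of $(\delta A)^{-1}V\cdot e_2$ over a period converges, uniformly in $A\in(0,A_1]$, to that of $A^{-1}\Upsilon$ on $\partial D_A$. The function $\Upsilon$ has no critical point, so it is not constant on any $\partial D_A$, and the latter oscillation has a positive limit as $A\to0$. It is therefore bounded below by a positive constant.
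\end{proof}

\begin{remark}
All constants are locally uniform in $(\rho,\delta)$. Theorem \ref{main} therefore holds for an open set of radii and densities.
\end{remark}

\begin{remark}
Since $N(\frac13,x)=\frac89x^2$, we have $\frac13-b(A)=O(A^4)$. Thus the first Lyapunov coefficient vanishes at leading order in $\delta$. For $A$ bounded away from $0$, and $\delta,\eta$ small enough, the branch lies in $\lambda<\lambda_{\sf c}$. Its direction at very small amplitude depends on terms that we have not computed.
\end{remark}

\end{document}
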